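\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cVqm}{\mathcal{V}_{\mathrm{qm}}}
\newcommand{\nuL}{\nu^{\mathrm{L}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Proximity analysis of planar plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Favre and Jonsson proved that, in dimension two, quasimonomial
  valuations extend to plurisubharmonic germs; that each germ thereby
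  becomes the potential of a measure on the valuative tree; that these
  measures compute generalized Lelong numbers for H\"older weights; and
  that the singularity of a positive closed current can be attenuated
  by blowups. We give short proofs of these four theorems. They rest on
  one inequality between Lelong numbers at infinitely near points,
  which we obtain from the maximum principle in one variable. Neither
  Demailly approximation nor the Ohsawa--Takegoshi theorem is used.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Since Noether and Enriques, a plane curve singularity has been
described by the multiplicities $m_p$ of its strict transforms at the
infinitely near points $p$. These integers satisfy the
\emph{proximity inequality}: $m_p$ is at least the sum of the $m_q$
over the points $q$ lying on the exceptional curve of $p$ or on its
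strict transforms. In this paper we prove the same inequality, by an
elementary argument, for the Lelong numbers of a plurisubharmonic (psh)
function. We then deduce from it the main results of Favre and
Jonsson~\cite{FJ} on psh singularities in $\C^2$.

\smallskip
There are four of them. First, a quasimonomial valuation $\nu$ has a
canonical value $\nu(u)$ on any psh germ $u$. Second, $\nu\mapsto\nu(u)$
is the potential of a positive measure $\rho_u$ on the valuative tree,
whose atoms at curve valuations detect the curves charged by $dd^cu$.
Third, singularities can be \emph{attenuated}: after finitely many
blowups, a positive closed $(1,1)$-current is a normal crossing divisor
plus a current whose Lelong numbers are as small as we please in
$\ell^{1+\eta}$. Fourth, the \emph{intersection formula}
$dd^cu\wedge dd^c\varphi\,\{0\}=\rho_u\cdot\rho_\varphi$ holds for every
psh weight $\varphi$ with $e^\varphi$ H\"older continuous. These are
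Theorems~3.1, 6.1, 7.1 and~8.7 in the arXiv version of~\cite{FJ}. They
are proved below, at full strength, as Theorems~\ref{T-eval},
\ref{T-measure}, \ref{T-att} and~\ref{T-inter}.

The proofs in~\cite{FJ} define $\nu(u)$ as a growth rate in a region
adapted to $\nu$. Monomialization, a volume estimate and a Harnack
estimate in this region show that $\nu(u)$ is the limit of the values of
$\nu$ on the Demailly approximants of $u$; this step depends on the
Ohsawa--Takegoshi theorem. A Riesz representation theorem on trees then
produces $\rho_u$, and attenuation is derived from a partition of the
tree. Boucksom, Favre and Jonsson~\cite{BFJ} later obtained the
valuative transform and the intersection formula in all dimensions,
using nef Weil divisors, multiplier ideals and, again, Demailly
approximation. Strict transforms of currents were studied by Blel and
Mimouni~\cite{BM}. Following Mimouni's method, Guedj~\cite{Gu} gave a
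short proof of attenuation on compact surfaces. As explained
in~\cite{FJ}, that proof relies on a finite global intersection number,
and yields neither the local theorem nor exponents below~$2$.

\smallskip
Our route is as follows. Sections~\ref{S-blow} and~\ref{S-psh} fix
notation and list the results that we quote. In Section~\ref{S-prox} we
prove the proximity inequality by comparing a subharmonic function of
one variable with an explicit harmonic function.

Attenuation follows in Section~\ref{S-att}, without any valuation
theory. The points with $m_p\ge\delta$ form a tree of bounded width, and
we check that an infinite branch in it comes from an analytic curve
charged by the current. This check needs one nonzero holomorphic
function with a finite weighted norm. It is the only place in the paper
where an $L^2$ existence theorem is used.

In Section~\ref{S-trunc} we attach to each finite cluster $K$ of
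infinitely near points an explicit function $u_K$ with logarithmic
singularities, which is psh by the proximity inequality. It replaces the
Demailly approximants. The tree measure of $u_K$ is a finite sum of
Dirac masses that can be written down, and in Section~\ref{S-eval} the
first two theorems are obtained by taking a weak limit. In
Section~\ref{S-inter}, Skoda's integrability lemma shows that
$\varphi_K$ is close to $\varphi$ for a H\"older weight. This gives the
intersection formula, together with a version in the form of Noether's
formula.

The theorems are due to Favre and Jonsson, and only the proofs are
claimed as new. The method is two-dimensional and does not recover the
results of~\cite{BFJ} in higher dimension. Borrowed ideas are credited
where they occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blowups and valuations}\label{S-blow}

This section contains algebraic background, for which we refer
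to~\cite{Ca} and~\cite{Tree}. We write $R$ for the ring of holomorphic
germs at $0\in\C^2$, $\fm$ for its maximal ideal, and $m(\cdot)$ for the
multiplicity at the origin.

\subsection{Infinitely near points}\label{S-points}
A \emph{modification} $\pi:X\to(\C^2,0)$ is a finite composition of
point blowups above the origin. Let $\cB$ be the set of
\emph{infinitely near points}: the origin and the points of all the
curves $\pi^{-1}(0)$, identified under the natural local isomorphisms.
We denote by $E_p$ both the exceptional curve of the blowup of $p$ and
its strict transforms. The points created by blowing up $p$ are its
\emph{successors}. This makes $\cB$ a tree rooted at $0$, and the
\emph{level} of a point is the number of its ancestors. A \emph{branch}
is an infinite sequence $p_0=0,p_1,\dots$ in which $p_{n+1}$ is a
successor of $p_n$. We say that $q$ is \emph{proximate} to $p$, and write
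$q\to p$, if $q$ lies on $E_p$ in some modification.

A \emph{cluster} is a nonempty finite set $K\subset\cB$ containing the
ancestors of its elements. Blowing up its points gives a modification
$\pi_K:X_K\to(\C^2,0)$. No point of $\pi_K^{-1}(0)$ belongs to $K$. The
total transforms $E_p^*$ on $X_K$ of the exceptional curves satisfy
\begin{equation}\label{e-int}
  E_p^*\cdot E_q^*=-\delta_{pq},
  \qquad
  E_p=E_p^*-\sum_{q\in K,\ q\to p}E_q^*.
\end{equation}
In particular, a real divisor supported on $\pi_K^{-1}(0)$ is determined
by its intersection numbers with the $E_p$.

An irreducible, possibly formal, curve germ is a \emph{curvette} of $p$
if, once $p$ and its ancestors are blown up, its strict transform is
smooth, crosses $E_p$ transversely and meets no other exceptional curve.
The strict transforms of any irreducible formal curve $D$ pass through
the points of a branch $(p_n)$. This branch determines $D$, and $D$ is a
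curvette of $p_n$ for large $n$.

For each $p\in\cB$ we fix equations $f_p,f'_p\in R$ of two analytic
curvettes of $p$ that cross $E_p$ at different points.

\subsection{The valuative tree}\label{S-tree}
(See~\cite[Chapters~3, 5 and~6]{Tree}. This subsection and the next are
not needed before Section~\ref{S-eval}.)
Let $\cV$ be the set of valuations $\nu:R\to[0,\infty]$ that vanish on
$\C^*$ and satisfy $\min_\fm\nu=1$. They extend to formal power series.
The space $\cV$ is compact for pointwise convergence. For the pointwise
order it is a tree rooted at the multiplicity valuation $\nu_\fm$: the
elements below a given one are totally ordered, and any two elements
have an infimum $\mu\wedge\nu$. The \emph{skewness} of $\nu$ is
$\alpha(\nu)=\sup_{0\ne f\in\fm}\nu(f)/m(f)$, and one puts
$\mu\cdot\nu=\alpha(\mu\wedge\nu)$.

An irreducible formal curve $C=\{f=0\}$ defines a maximal element
$\nu_C$ of $\cV$ by $\nu_C(h)=(C\cdot\{h=0\})/m(C)$. Skewness is an
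increasing bijection from $\{\nu\le\nu_C\}$ onto $[1,\infty]$. Its
inverse is written $t\mapsto\nu_{C,t}$. For all $\mu\in\cV$,
\begin{equation}\label{e-min}
  \mu(f)=m(C)\,\mu\cdot\nu_C,
  \qquad
  \mu\cdot\nu_{C,t}=\min\{t,\mu\cdot\nu_C\}.
\end{equation}
The $\nu_{C,t}$ with $t<\infty$ form the set $\cVqm$ of
\emph{quasimonomial} valuations; here $C$ can always be taken analytic.
Each $\nu\in\cV$ is the limit of a nondecreasing sequence
$\nu_j\in\cVqm$, and then $\mu\cdot\nu_j$ increases to $\mu\cdot\nu$.

Let $\ord_p$ be the order of vanishing along $E_p$, and put
$b_p=\min_\fm\ord_p$. The \emph{divisorial} valuations
$\nu_p=b_p^{-1}\ord_p$ are exactly the $\nu_{C,t}$ with $t$ rational. A
curvette $C$ of $p$ has $m(C)=b_p$ and $\nu_C>\nu_p$.

\begin{Lemma}\label{L-pencil}
  For $p\in\cB$ and $\mu\in\cV$ we have
  $\min\{\mu(f_p),\mu(f'_p)\}=b_p\,\mu\cdot\nu_p$. For $\nu\in\cVqm$, the
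  function $\mu\mapsto\mu\cdot\nu$ is finite and continuous on $\cV$.
\end{Lemma}
\begin{proof}
  Let $C$, $C'$ be the two curvettes. The projection formula gives
  $C\cdot C'=\ord_p(f'_p)$, that is, $\nu_C(f'_p)=\nu_p(f'_p)$.
  By~\eqref{e-min}, $\nu_C\cdot\nu_{C'}=\nu_p\cdot\nu_{C'}=\alpha(\nu_p)$,
  so $\nu_C\wedge\nu_{C'}=\nu_p$. Thus the smaller of $\mu\wedge\nu_C$ and
  $\mu\wedge\nu_{C'}$ is $\mu\wedge\nu_p$. This proves the formula, and
  hence continuity for divisorial $\nu$. The general case follows, since
  $\mu\cdot\nu_{C,t}$ is $1$-Lipschitz in $t$.
\end{proof}

\subsection{Tree potentials}
(See~\cite[Chapter~7]{Tree}.) For a positive Radon measure $\rho$ on
$\cV$, put
\[
  g_\rho(\nu)=\int_\cV\mu\cdot\nu\,d\rho(\mu),\qquad\nu\in\cV.
\]
The restriction of $g_\rho$ to $\cVqm$ is a \emph{tree potential}. It
determines $\rho$, which is called its \emph{Laplacian}. The mass of
$\rho$ is $g_\rho(\nu_\fm)$. The intersection product of two measures is
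\[
  \rho\cdot\sigma=\iint\mu\cdot\nu\,d\rho(\mu)\,d\sigma(\nu)
  =\int g_\rho\,d\sigma=\int g_\sigma\,d\rho.
\]
We do not use the theorem that functions with suitable concavity
properties are of the form $g_\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plurisubharmonic functions}\label{S-psh}

Psh functions are not identically $-\infty$, and are germs at
$0\in\C^2$ unless we say otherwise. We normalize $dd^c$ by
$dd^c\log|f|=[f=0]$. A \emph{current} always means a positive closed
$(1,1)$-current.

\subsection{Classical results}
The Lelong number $\nuL(u,p)=\nuL(dd^cu,p)$ is the largest $c$ such that
$u(z)\le c\log\|z-p\|+O(1)$ near $p$. We omit $p$ when $p=0$. As a
function of $u$ it is additive, positively homogeneous, order reversing
and upper semicontinuous in $\Lloc$. It turns maxima into minima, and
$\nuL(\log|f|)=m(f)$. Beyond such basic properties, for which
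see~\cite{De}, we quote four facts.

\begin{itemize}
\item[(A1)]
  If $T$ is a current and $E$ an irreducible curve in a surface, then
  $\mathbf{1}_ET=\ord_E(T)[E]$ for a constant $\ord_E(T)\ge0$
  (see~\cite[III.2]{De}). Near any smooth point of $E$, write
  $E=\{z=0\}$ and $T=dd^cu$. Then the three conditions
  $c\le\ord_E(T)$, ``$u-c\log|z|$ extends as a psh function'', and
  $u\le c\log|z|+O(1)$ are equivalent.
\item[(A2)]
  (Skoda~\cite{Sk}.) If $\nuL(u,p)<2$, then $e^{-u}$ is integrable
  near $p$.
\item[(A3)]
  (H\"ormander, Bombieri~\cite{Bo}; see~\cite[Section~4.4]{Ho}.) For
  every psh germ $u$ there is a nonzero holomorphic germ $h$ such that
  $|h|^2e^{-u}$ is locally integrable.
\item[(A4)]
  (Demailly~\cite[III.4 and Theorem~III.7.1]{De}.) A \emph{psh weight}
  is a psh germ $\varphi$ such that $e^\varphi$ is continuous and
  vanishes exactly at $0$. For any psh $u$,
  $dd^cu\wedge dd^c\varphi:=dd^c(\varphi\,dd^cu)$ is then a positive
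  Radon measure. Its mass at $0$ is the \emph{generalized Lelong number}
  $\nu_\varphi(u)$. If two weights satisfy $\varphi\le\psi+O(1)$, then
  $\nu_\varphi(u)\ge\nu_\psi(u)$.
\end{itemize}

\subsection{Multiplicities}
Let $T=dd^cu$ and let $K$ be a cluster. For $p\in K$ put
$\ord_p(u)=\ord_{E_p}(\pi_K^*T)$, which is independent of $K$. Set
\[
  Z_K(u)=\sum_{p\in K}\ord_p(u)E_p .
\]
The current $\pi_K^*T-[Z_K(u)]$ is the \emph{strict transform} of $T$. It
charges no exceptional curve. Its Lelong number at a point
$q\in\pi_K^{-1}(0)$ depends only on $q\in\cB$ and is denoted by $m_q(u)$
or $m_q(T)$. We also put $m_0(u)=\nuL(u)$.

When a point is blown up, the distance to that point becomes comparable
to $|z|$, where $z$ is a local equation of the exceptional curve. This
curve is compact, so by~(A1) the pullback of any current has order along
it equal to the Lelong number at the point. Applying this to total and
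to strict transforms, we get, by induction on $K$,
\begin{equation}\label{e-Z}
  \ord_q(u)=\nuL(\pi_K^*u,q)\ \text{ for }q\in\pi_K^{-1}(0),
  \qquad
  Z_K(u)=\sum_{p\in K}m_p(u)E_p^*.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proximity inequality}\label{S-prox}

The rest of the paper depends on the following result.

\begin{Prop}\label{P-prox}
  For every psh function $u$ and every $p\in\cB$,
  \[
    m_p(u)\ge\sum_{q\to p}m_q(u).
  \]
\end{Prop}

\begin{Remark}
  By~\eqref{e-int} and~\eqref{e-Z}, this says that the divisors
  $-Z_K(u)$ are nef. It is therefore contained in the results
  of~\cite{FJ} and~\cite{BFJ}, where it comes from Demailly
  approximation.
\end{Remark}

Successors of $p$ are proximate to $p$. So replacing a point by all its
successors never increases a sum of multiplicities, and induction gives:

\begin{Cor}\label{C-sum}
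  The numbers $m_p(u)$ are nonincreasing along each branch. Their sum
  over the points of a given level is at most $\nuL(u)$, and so is their
  sum over $\pi_K^{-1}(0)$ for any cluster $K$.
\end{Cor}

\begin{proof}[Proof of Proposition~\ref{P-prox}]
  Replacing $u$ by a potential of the strict transform at $p$, we may
  assume that $p=0$. Put $m=\nuL(u)$. Each successor $q$ of $0$ starts a
  chain $q^1=q,q^2,\dots$, where $q^{j+1}=E_{q^j}\cap E_0$. These chains
  make up the points proximate to $0$. Fix distinct successors
  $q_1,\dots,q_k$ and an integer $N\ge1$, and put
  \[
    s_i=\sum_{j=1}^N m_{q_i^j}(u),\qquad s=\sum_{i=1}^ks_i.
  \]
  We must show that $s\le m$.

  Choose coordinates $(x,y)$ such that $q_i=(0,w_i)$ in the chart
  $(x,w)$, $y=xw$. We may assume that $u\le0$ near the closed unit
  bidisk. The strict transform has the potential
  $v(x,w)=u(x,xw)-m\log|x|$. For $x\ne0$ small,
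  \begin{equation}\label{e-outer}
    v(x,w)\le-m\log|x|\qquad\text{on the circle }|w|=|x|^{-1}.
  \end{equation}
  The blowup of $q_i^1,\dots,q_i^N$ has a chart
  $(\xi,t)\mapsto(x,w)=(\xi t^N,w_i+t)$. In it the strict transform has
  the potential $v(\xi t^N,w_i+t)-s_i\log|t|$. This function is psh, hence
  bounded above near the compact set $\{|\xi|=1,\ t=0\}$. Therefore
  \begin{equation}\label{e-inner}
    v(x,w)\le\frac{s_i}{N}\log|x|+O(1)
    \qquad\text{on the circle }|w-w_i|=|x|^{1/N},
  \end{equation}
  uniformly for small $x\neq0$.

  Now put $\delta=(s-m)/(kN+1)$ and
  \[
    H(x,w)=\delta\log|x|+\sum_{i=1}^k(s_i-N\delta)\log|w-w_i|.
  \]
  On each of the $k+1$ circles, $H$ equals the right hand side
  of~\eqref{e-outer} or~\eqref{e-inner} up to a term bounded
  independently of $x$. On the domain that they bound, $H(x,\cdot)$ is
  harmonic, and $v(x,\cdot)$ is subharmonic or identically $-\infty$. By
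  the maximum principle, $v\le H+O(1)$ there, uniformly in $x$. Hence
  $v\le\delta\log|x|+O(1)$ near any point $(0,w)$ other than the $q_i$.
  The strict transform does not charge $E_0=\{x=0\}$, so~(A1) gives
  $\delta\le0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Attenuation of singularities}\label{S-att}

We can already prove the local attenuation theorem.

\begin{Thm}\label{T-att}
  Let $T$ be a current near $0\in\C^2$, and let $\eta,\e>0$. There is a
  modification $\pi$ and a decomposition $\pi^*T=S_1+S_2$ into currents
  such that the support of $S_1$ is a (possibly empty) curve with normal
  crossings, and
  \[
    \sup_{p\in\pi^{-1}(0)}\nuL(S_2,p)^{1+\eta}
    \le\sum_{p\in\pi^{-1}(0)}\nuL(S_2,p)^{1+\eta}\le\e.
  \]
\end{Thm}

The one further ingredient is the next proposition, whose proof is given
afterwards.

\begin{Prop}\label{P-branch}
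  Suppose that $\lambda=\lim m_{p_n}(T)$ is positive along a branch
  $(p_n)$. Then $(p_n)$ is the branch of an irreducible analytic curve
  germ $D$, and $T\ge\lambda[D]$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{T-att}]
  Choose $\delta>0$ with $\delta^\eta\nuL(T)\le\e$. If distinct
  irreducible germs $D_1,\dots,D_k$ satisfy $T\ge\delta[D_j]$, then
  $T\ge\delta\sum[D_j]$, so $k\delta\le\nuL(T)$. Let $D_1,\dots,D_k$ be
  all such germs, and put $T_1=\sum\ord_{D_j}(T)[D_j]$ and $T_2=T-T_1$.
  Then no curve germ $D$ satisfies $T_2\ge\delta[D]$.

  By Corollary~\ref{C-sum}, the set $F=\{p\in\cB:m_p(T_2)\ge\delta\}$
  contains the ancestors of its elements and has at most
  $\nuL(T)/\delta$ points on each level. If it were infinite, it would
  contain a branch by K\"onig's lemma, contradicting
  Proposition~\ref{P-branch}. So $F$ is finite.

  By embedded resolution of curves, there is a cluster $K\supset F$ such
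  that the preimage of $\{0\}\cup\bigcup D_j$ under $\pi=\pi_K$ has normal
  crossings. Let $S_2$ be the strict transform of $T_2$. Then
  $S_1=\pi^*T-S_2$ is an effective real divisor supported on that
  preimage. Points of $\pi^{-1}(0)$ are not in $F$, so
  Corollary~\ref{C-sum} yields
  \[
    \sum_{p\in\pi^{-1}(0)}\nuL(S_2,p)^{1+\eta}
    \le\delta^\eta\sum_{p\in\pi^{-1}(0)}m_p(T_2)
    \le\delta^\eta\nuL(T)\le\e.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-branch}]
  We first show that the branch follows a formal curve. Pick $N$ with
  $m_{p_N}(T)<2\lambda$. For $n\ge N$, the point $p_{n+2}$ is not
  proximate to $p_n$, since otherwise
  $m_{p_n}\ge m_{p_{n+1}}+m_{p_{n+2}}\ge2\lambda$. Take coordinates
  $(x,y)$ at $p_N$ such that $p_{N+1}$ is not the direction of $\{x=0\}$.
  Then there are numbers $a_1,a_2,\dots$ such that, for each $n\ge1$,
  \[
    \sigma_n(x,w)=(x,\ a_1x+\dots+a_nx^n+x^nw)
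  \]
  is a chart of the blowup of $p_N,\dots,p_{N+n-1}$ in which
  $E_{p_{N+n-1}}=\{x=0\}$ and $p_{N+n}=(0,0)$. Indeed, if this holds for
  $n$, then $p_{N+n+1}$ is not on the strict transform of $\{x=0\}$, so it
  is the origin of a chart $w=x(a_{n+1}+w')$.

  Let $v$ be a potential of the strict transform of $T$ near $p_N$. In the
  chart $\sigma_n$, the strict transform has the potential
  $v\circ\sigma_n-(m_{p_N}+\dots+m_{p_{N+n-1}})\log|x|$. Consequently
  \begin{equation}\label{e-psh}
    v\circ\sigma_n-n\lambda\log|x|\quad\text{is psh.}
  \end{equation}

  Next we show that $P(x)=\sum a_jx^j$ converges. As in the work of
  Bombieri~\cite{Bo} and Skoda~\cite{Sk}, analyticity comes from~(A3).
  Take a germ $h\ne0$ at $p_N$ with $|h|^2e^{-4v/\lambda}$ integrable. The
  Jacobian determinant of $\sigma_n$ is $x^n$, and by~\eqref{e-psh} the
  function $e^{-4v\circ\sigma_n/\lambda}$ dominates a positive multiple of
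  $|x|^{-4n}$ near $(0,0)$. So $x^{-n}\,h\circ\sigma_n$ is square
  integrable there, which means that $x^n$ divides $h\circ\sigma_n$.
  Setting $w=0$ and letting $n\to\infty$, we find $h(x,P(x))=0$ in
  $\C[[x]]$. By Puiseux's theorem, formal roots of a nonzero convergent
  series are convergent~\cite[Chapter~1]{Ca}. Thus $P$ converges.

  Finally we estimate the mass on the curve $\{y=P(x)\}$, whose strict
  transforms contain the points $p_{N+n}$. Using $y-P(x)$ as second
  coordinate, we may assume that all $a_j$ vanish. After rescaling and
  subtracting a constant, $v\le0$ near the closed unit bidisk. The
  function~\eqref{e-psh} is then nonpositive for $|x|=1$, $|w|\le1$. By the
  maximum principle,
  \[
    v(x,y)\le n\lambda\log|x|
    \qquad\text{for }0<|x|<1,\ |y|\le|x|^n,\ n\ge0.
  \]
  Given $0<|x|,|y|<1$, choose $n$ with $|x|^{n+1}<|y|\le|x|^n$. We obtain
  \[
    v(x,y)\le\lambda\log|y|-\lambda\log|x|.
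  \]
  By~(A1), applied at a point $(x,0)$ with $x\ne0$, we have
  $dd^cv\ge\lambda[y=0]$. In particular $\{y=0\}$ is not exceptional. Its
  image in $(\C^2,0)$ is the required curve $D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncation along a cluster}\label{S-trunc}

We now build a psh function with logarithmic singularities that has the
same multiplicities as $u$ on a given cluster $K$. With $f_p,f'_p$ as in
Section~\ref{S-points}, define the psh weights
\[
  \psi_p=\tfrac12\log(|f_p|^2+|f'_p|^2).
\]
By~\eqref{e-int}, \eqref{e-Z} and Proposition~\ref{P-prox}, for $p\in K$,
\begin{equation}\label{e-excess}
  e_p:=-Z_K(u)\cdot E_p=m_p(u)-\sum_{q\in K,\ q\to p}m_q(u)\ \ge\ 0.
\end{equation}
The \emph{truncation} of $u$ along $K$ is the psh function
\[
  u_K=\sum_{p\in K}e_p\psi_p.
\]

\begin{Prop}\label{P-trunc}
  The truncation has the following properties.
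  \begin{itemize}
  \item[(i)] $\ord_p(u_K)=\ord_p(u)$ for all $p\in K$.
  \item[(ii)] $u\le u_K+O(1)$.
  \item[(iii)] If $n>0$ and $m_q(u)<2/n$ for all $q\notin K$, then
    $e^{n(u_K-u)}$ is integrable near the origin.
  \end{itemize}
\end{Prop}

\begin{Remark}
  The definition of $u_K$ imitates, with real exponents, Zariski's
  factorization of a complete ideal into simple ones~\cite{Za}. The $e_p$
  are the classical excesses of a weighted cluster~\cite{Ca}.
  Properties~(ii) and~(iii) mirror those of the Demailly
  approximants~\cite{DK}.
\end{Remark}

\begin{proof}
  First blow up only $p$ and its ancestors. The divisor of the pullback of
  $f_p$ is the sum of an exceptional divisor $Z$ and the strict transform
  of a curvette. Being principal, it has degree zero on each $E_q$, so
  $Z\cdot E_q=-\delta_{pq}$. This determines $Z$, and hence $f'_p$ gives
  the same $Z$. The two strict transforms are disjoint. So the pullback of
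  $\psi_p$ is locally $\log|\zeta|$ plus a smooth function, where $\zeta$
  is an equation of $Z$. Pulling back further to $X_K$ and using the
  projection formula, we get for $p,q\in K$
  \begin{equation}\label{e-theta}
    dd^c\pi_K^*\psi_p=[Z_K(\psi_p)]+\theta_p,
    \qquad
    \int_{E_q}\theta_p=-Z_K(\psi_p)\cdot E_q=\delta_{pq},
  \end{equation}
  with $\theta_p$ a smooth form.

  It follows that $Z_K(u_K)\cdot E_q=-e_q=Z_K(u)\cdot E_q$ for all
  $q\in K$. Thus $Z_K(u_K)=Z_K(u)$, which is~(i). Therefore
  $\pi_K^*(u-u_K)$ is locally the sum of a smooth function and a psh
  potential of the strict transform of $dd^cu$. It is then bounded above
  near the compact set $\pi_K^{-1}(0)$, which gives~(ii). Under the
  hypothesis of~(iii), $\pi_K^*e^{n(u_K-u)}$ is integrable near
  $\pi_K^{-1}(0)$ by~(A2). Since the Jacobian of $\pi_K$ is locally
  bounded, (iii) follows by a change of variables.
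\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree transforms and tree measures}\label{S-eval}

The next two theorems come from a single construction.

\begin{Thm}\label{T-eval}
  For each $\nu\in\cVqm$ there is a smallest real-valued function $L$ on
  psh germs with the following properties:
  \begin{itemize}
  \item[(a)] $L(\log|f|)=\nu(f)$ for nonzero $f\in R$;
  \item[(b)] $L(u)\le L(v)$ whenever $v\le u+O(1)$;
  \item[(c)] $L(su)=sL(u)$ for $s\ge0$;
  \item[(d)] $L(u+v)=L(u)+L(v)$ and $L(\max\{u,v\})=\min\{L(u),L(v)\}$;
  \item[(e)] $\limsup L(u_j)\le L(u)$ whenever $u_j\to u$ in $\Lloc$.
  \end{itemize}
\end{Thm}

This function is written $u\mapsto\nu(u)$. The \emph{tree transform} of
$u$ is the function $g_u(\nu)=\nu(u)$ on $\cVqm$.

\begin{Thm}\label{T-measure}
  For every psh function $u$, $g_u$ is a tree potential, and its
  Laplacian $\rho_u$ has mass $\nuL(u)$. Let $D$ be an irreducible formal
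  curve. If $D$ is not analytic, then $\rho_u\{\nu_D\}=0$. If $D$ is
  analytic and $c\ge0$, then $\rho_u\{\nu_D\}\ge c\,m(D)$ if and only if
  $dd^cu\ge c[D]$.
\end{Thm}

\subsection{Construction of the measure}
For a divisorial valuation put $\nu_q(u)=b_q^{-1}\ord_q(u)$.
By~\eqref{e-Z} this is a multiple of a Lelong number of a pullback
$\pi^*u$, so it satisfies (a)--(e). For~(e), note that $u_j\to u$ implies
$\pi^*u_j\to\pi^*u$ in $\Lloc$. Indeed, the $\pi^*u_j$ are locally
uniformly bounded above and converge off $\pi^{-1}(0)$, so the compactness
theorem for psh functions applies.

For a cluster $K$, with $e_p$ as in~\eqref{e-excess}, define the positive
measure
\[
  \rho_{u,K}=\sum_{p\in K}e_pb_p\,\delta_{\nu_p}.
\]
We have $\psi_p=\max\{\log|f_p|,\log|f'_p|\}+O(1)$. So by
Lemma~\ref{L-pencil}, \emph{any} function $L$ satisfying (a)--(d) for a
valuation $\nu\in\cVqm$ has
\begin{equation}\label{e-forced}
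  L(u_K)=\sum_{p\in K}e_p\min\{\nu(f_p),\nu(f'_p)\}=g_{\rho_{u,K}}(\nu).
\end{equation}
Taking $L=\nu_q$ and using Proposition~\ref{P-trunc}~(i), we get
$g_{\rho_{u,K}}(\nu_q)=\nu_q(u)$ for $q\in K$. The case $q=0$ shows that
$\rho_{u,K}$ has mass $\nuL(u)$.

Clusters are directed by inclusion and $\cV$ is compact. Hence a subnet of
$(\rho_{u,K})_K$ converges weakly to a positive measure $\rho_u$ of mass
$\nuL(u)$. By Lemma~\ref{L-pencil}, $g_{\rho_{u,K}}\to g_{\rho_u}$
pointwise on $\cVqm$ along this subnet. Therefore
\begin{equation}\label{e-rep}
  \nu_q(u)=g_{\rho_u}(\nu_q)\qquad\text{for all }q\in\cB.
\end{equation}

\subsection{Proof of Theorem~\ref{T-eval}}
For $\nu=\nu_{C,t}\in\cVqm$ define $\nu(u)=g_{\rho_u}(\nu)$.
By~\eqref{e-min}, the function $s\mapsto g_{\rho_u}(\nu_{C,s})$ is finite,
continuous and nondecreasing on $[1,\infty)$. By~\eqref{e-rep}, $\nu(u)$
is thus both the limit and the infimum of the divisorial values
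$\nu_{C,s}(u)$ as $s$ decreases to $t$ through rational numbers.
Properties (b)--(d) pass to the limit. So does~(a), because
$s\mapsto\nu_{C,s}(f)$ is continuous by~\eqref{e-min} and factorization.
Property~(e) passes to the infimum.

If $L$ also satisfies (a)--(d), then Proposition~\ref{P-trunc}~(ii)
and~\eqref{e-forced} give $L(u)\ge L(u_K)=g_{\rho_{u,K}}(\nu)$ for every
$K$. In the limit, $L(u)\ge\nu(u)$. \qed

\subsection{Proof of Theorem~\ref{T-measure}}
By construction $g_u=g_{\rho_u}$ on $\cVqm$, which proves the first
assertion. Let $D=\{f=0\}$ have branch $(p_n)$, and put
$\lambda=\lim m_{p_n}(u)$. We claim that
\begin{equation}\label{e-atom}
  \rho_u\{\nu_D\}=\lambda\,m(D).
\end{equation}
For large $n$, $D$ is a curvette of $p_n$. Then $p_{n+1}$ lies on no
exceptional curve other than $E_{p_n}$, so by~\eqref{e-Z}
\[
  \ord_{p_{n+1}}(u)=\ord_{p_n}(u)+m_{p_{n+1}}(u),
  \qquad
  \ord_{p_{n+1}}(f)=\ord_{p_n}(f)+1.
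\]
Moreover $b_{p_n}=m(D)$ and $\nu_{p_n}=\nu_{D,t_n}$, where
$t_n=\nu_{p_n}(f)/m(D)\to\infty$. Since $\mu\cdot\nu_D$ is finite for
$\mu\ne\nu_D$, dominated convergence gives
\[
  \rho_u\{\nu_D\}
  =\lim_{n\to\infty}\int\frac{\min\{t_n,\mu\cdot\nu_D\}}{t_n}\,d\rho_u(\mu)
  =m(D)\lim_{n\to\infty}\frac{\ord_{p_n}(u)}{\ord_{p_n}(f)}.
\]
This proves~\eqref{e-atom}. If $\lambda>0$, then $D$ is analytic and
$dd^cu\ge\lambda[D]$ by Proposition~\ref{P-branch}. Conversely,
$dd^cu\ge c[D]$ implies $m_{p_n}(u)\ge c$ for all $n$, so $\lambda\ge c$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersection formula}\label{S-inter}

It remains to compute generalized Lelong numbers.

\begin{Thm}\label{T-inter}
  Let $\varphi$ be a psh weight such that $e^\varphi$ is H\"older
  continuous near the origin. For every psh function $u$,
  \[
    dd^cu\wedge dd^c\varphi\,\{0\}
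    =\rho_u\cdot\rho_\varphi
    =\sum_{p\in\cB}m_p(u)\,m_p(\varphi).
  \]
\end{Thm}

\begin{Remark}
  Writing $\mu(u)=g_{\rho_u}(\mu)$ for all $\mu\in\cV$, we get
  $\nu_\varphi(u)=\int\mu(u)\,d\rho_\varphi(\mu)$, an average of
  valuations. Conversely, let $C=\{f=0\}$ be analytic and irreducible,
  let $1\le t<\infty$, and take
  $\varphi=\log\max\{\|z\|^t,|f|^{1/m(C)}\}$. Then
  $g_\varphi(\mu)=\mu\cdot\nu_{C,t}$ by Theorem~\ref{T-eval}
  and~\eqref{e-min}. Hence $\nu_\varphi(u)=\nu_{C,t}(u)$, so every
  quasimonomial valuation is a generalized Lelong number.
\end{Remark}

\begin{Remark}
  Continuity of $e^\varphi$ is not enough. Li and Xia~\cite{LX} construct
  a psh weight with $\nuL(\varphi)=0$, hence $\rho_\varphi=0$, and
  $\nu_\varphi(\varphi)=1$.
\end{Remark}

The proof starts from a standard computation (compare~\cite{BFJ}), which
we check at the end.

\begin{Lemma}\label{L-psi}
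  For every $p\in\cB$ and every psh function $u$, we have
  $\nu_{\psi_p}(u)=\ord_p(u)$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T-inter}]
  Let $c>0$ be a H\"older exponent of $e^\varphi$. Then
  $\nuL(\varphi)\ge c$, so each truncation $\varphi_K=\sum e_p\psi_p$ is
  nonzero and is a psh weight. By Lemma~\ref{L-psi},
  $\nu_{\varphi_K}(u)=\sum e_p\ord_p(u)$. This sum equals
  $\int g_{\rho_{\varphi,K}}\,d\rho_u$ by~\eqref{e-rep}, and it equals
  $-Z_K(\varphi)\cdot Z_K(u)$ by~\eqref{e-excess}. With~\eqref{e-int}
  and~\eqref{e-Z}, this gives
  \begin{equation}\label{e-finite}
    \nu_{\varphi_K}(u)=\int g_{\rho_{\varphi,K}}\,d\rho_u
    =\sum_{p\in K}m_p(u)\,m_p(\varphi).
  \end{equation}
  By Proposition~\ref{P-trunc}~(ii) and~(A4),
  $\nu_{\varphi_K}(u)\le\nu_\varphi(u)$ for all $K$. Taking $u=\varphi$ we
  obtain
  \[
    \sum_{p\in\cB}m_p(\varphi)^2\le\nu_\varphi(\varphi)<\infty,
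  \]
  a local form of the bound used by Mimouni and Guedj. So, given $n>4/c$,
  we can choose $K$ containing every $q$ with $m_q(\varphi)\ge2/n$. By
  Proposition~\ref{P-trunc}~(iii), $e^{n(\varphi_K-\varphi)}$ is integrable
  on a ball $B$ centered at $0$.

  We turn this into a pointwise bound by Demailly's mean value argument,
  which is applied to his approximants in~\cite{DK,FJ,BFJ}. For $z\ne0$
  small, put $r=e^{\varphi(z)/c}$. Then $B(z,r)\subset B$, and H\"older
  continuity gives $e^\varphi\le Ae^{\varphi(z)}$ on $B(z,r)$, with $A$
  independent of $z$. Since $e^{n\varphi_K}$ is psh,
  \[
    e^{n\varphi_K(z)}
    \le\frac{2}{\pi^2r^4}\int_{B(z,r)}e^{n\varphi_K}
    \le\frac{2A^n}{\pi^2}\,e^{(n-4/c)\varphi(z)}
    \int_Be^{n(\varphi_K-\varphi)}.
  \]
  With $\kappa=1-4/(nc)>0$ we therefore have
  \[
    \varphi-O(1)\le\varphi_K\le\kappa\varphi+O(1).
  \]

  By Theorem~\ref{T-eval} and~\eqref{e-forced}, this implies
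  $\kappa g_{\rho_\varphi}\le g_{\rho_{\varphi,K}}\le g_{\rho_\varphi}$ on
  $\cVqm$, hence on $\cV$ by monotone convergence. Integrating against
  $\rho_u$ and using~\eqref{e-finite} gives the first pair of inequalities
  below, and~(A4) gives the second:
  \[
    \kappa\,\rho_u\cdot\rho_\varphi\le\nu_{\varphi_K}(u)
    \le\rho_u\cdot\rho_\varphi,
    \qquad
    \kappa\,\nu_\varphi(u)\le\nu_{\varphi_K}(u)\le\nu_\varphi(u).
  \]
  As $n\to\infty$, $\kappa$ tends to $1$. Hence
  $\rho_u\cdot\rho_\varphi=\nu_\varphi(u)=\sup_K\nu_{\varphi_K}(u)$.
  By~\eqref{e-finite}, this supremum is $\sum_{p\in\cB}m_p(u)m_p(\varphi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-psi}]
  Take a cluster $K$ containing $p$, and write $\pi=\pi_K$. Let
  $0\le\chi\le1$ be a smooth function with small compact support, equal to
  $1$ near $0$. If $u$ is smooth, then $\pi^*dd^cu$ restricts to zero on
  the exceptional curves, so~\eqref{e-theta} gives
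  \[
    \int\chi\,dd^cu\wedge dd^c\psi_p
    =\int_{X_K}(\chi\circ\pi)\,dd^c\pi^*u\wedge\theta_p.
  \]
  Both sides are continuous along decreasing sequences of psh functions.
  On the right this is because $\theta_p$ is smooth. The left side equals
  $\int dd^cu\wedge\psi_p\,dd^c\chi$, and $\psi_p\,dd^c\chi$ is smooth. By
  regularization, the identity holds for every psh $u$. Shrinking the
  support of $\chi$ to the origin, and using~(A1) and~\eqref{e-theta}, we
  conclude that
  \[
    \nu_{\psi_p}(u)=\int_{\pi^{-1}(0)}dd^c\pi^*u\wedge\theta_p
    =\sum_{q\in K}\ord_q(u)\int_{E_q}\theta_p=\ord_p(u).\qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
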